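\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\IF}{\mathrm{IF}}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\QK}{\mathrm{QK}}
\newcommand{\bd}{\bar\partial}
\newcommand{\wtE}{\widetilde E}
\newcommand{\be}{\mathbf e}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sm}{\mathsf m}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
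\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Quantum Chevalley formulas for odd symplectic flag manifolds]{Equivariant Quantum Chevalley Formulas for Odd Symplectic Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35; Secondary 14N15, 14M15}

\begin{abstract}
The odd symplectic flag manifolds parametrize flags in $\C^{2n+1}$ which are isotropic for a skew-symmetric form of rank $2n$. We prove a cancellation-free Chevalley formula in the equivariant quantum cohomology of every such manifold. This extends the theorem of Mihalcea and Shifler for odd symplectic Grassmannians. Two kinds of quantum terms appear which are absent for Grassmannians: terms with coefficient $-1$, and terms whose coefficient is a root. When the subspaces have dimension at most $n$, we also prove a Chevalley formula in equivariant quantum K theory, in the form of a finite product of Demazure operators.
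\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$, a symplectic vector space $\wtE=\C^{2n+2}$ and a hyperplane $E\subset\wtE$. Let $I\subset\{1,\dots,n+1\}$ be a nonempty set with largest element $k$. The symplectic flag manifold $Y_I=\IF(I;2n+2)$ consists of the flags $(V_a)_{a\in I}$ of isotropic subspaces of $\wtE$ with $\dim V_a=a$. The condition $V_k\subset E$ defines the {\em odd symplectic flag manifold}
\[ \iota: X_I=\IF(I;2n+1)\hookrightarrow Y_I . \]
By work of Mihai \cite{mihai}, this is a smooth Schubert variety. It is usually not homogeneous. For $I=\{k\}$ it is the odd symplectic Grassmannian $\IG(k,2n+1)$.

The quantum cohomology of $X_I$ has been studied mostly in the Grassmannian case. Pech \cite{pech} determined it for $k=2$. Mihalcea and Shifler \cite{MS} proved the equivariant quantum Chevalley formula for all $k$. Gonzales, Pech, Perrin and Samokhin \cite{GPPS} showed that the Gromov--Witten (GW) invariants of $\IG(k,2n+1)$ are enumerative and gave a presentation of the ring, and Pech and Shifler \cite{PS} studied the curve neighborhoods. Less is known for longer flags. Bean, Cruikshank and Shifler \cite{BCS} found the curve neighborhoods for $I=\{1,2\}$. For $I=\{1,\dots,k\}$, Bean, Shank and Shifler \cite{BSS} found the classes which occur with $q_1\cdots q_k$ in the product of a divisor and a point, without computing their multiplicities. For comparison, Chevalley formulas are known in the quantum cohomology of $G/P$ \cite{FW,mihalcea,BM:nbhds}, in the quantum K theory of $G/B$ \cite{LNS}, and in the quantum cohomology of smooth Schubert divisors in type A \cite{LSXY}.

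In this paper we prove the equivariant quantum Chevalley formula for $X_I$, for every $I$. For $k\le n$ we prove one in equivariant quantum K theory as well. Each formula determines the whole ring.

\subsection{Statement of results}\label{ss:results}
We use the {\em letters} $1<2<\dots<n+1<\overline{n+1}<\dots<\bar1$, with $\bar{\bar x}=x$ and $|x|=\min(x,\bar x)$. They index a symplectic basis $\be_x$ of $\wtE$ such that $E=\be_1^\perp$. The maximal torus $T\subset\mathrm{Sp}_{2n+2}$ acts on $\be_x$ with weight $t_x$, where $t_{\bar x}=-t_x$. All classes below are $T$-equivariant.

For $a\in I$ let $a^-$ and $a^+$ be the previous and the next element of $I\cup\{0\}$. A {\em word} $w=(B_a)_{a\in I}$ is a sequence of sets of letters, called {\em blocks}, such that $\#B_a=a-a^-$ and the $k$ letters have distinct absolute values. Words index the Schubert varieties $Y(w)\subset Y_I$, and we put $\ell(w)=\dim Y(w)$; see \eqref{E:length}. We have $Y(w)\subset X_I$ exactly when $\bar1\notin w$. We then call $w$ {\em odd} and write $X(w)$ for $Y(w)$.

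Let $\cS_a$ be the tautological bundle of rank $a$. The classes $h_a=c_1(\cS_a^*)$, $a\in I$, give a basis of $H^2(X_I)$. The corresponding quantum parameters have degrees
\[ \deg q_a=a^+-a^-\quad(a<k),\qquad \deg q_k=2n+2-k-k^- . \]
For $a\le b$ in $I$, let $q_{ab}$ be the product of the $q_c$ with $c\in I$ and $a\le c\le b$. We need two kinds of signed permutations of the letters. The reflection $s_x$ exchanges $x$ and $\bar x$. For $|x|\ne|y|$, the {\em quarter turn} $\rho_{xy}$ is the cycle
\[ \rho_{xy}:\ y\mapsto x\mapsto\bar y\mapsto\bar x\mapsto y . \]

\begin{thm}[Quantum Chevalley formula]\label{thm:QH}
Let $I$ be arbitrary, let $j\in I$, and let $w=(B_a)_{a \in I}$ be an odd word. Then in $\QH^*_T(X_I)$,
\[ h_j\star[X(w)]=h_j\cup[X(w)]+\sum_{a,b\in I,\ a\le j\le b}q_{ab}\,C_{ab}(w). \]
The classical part is given by \eqref{E:chev}, and the classes $C_{ab}(w)$ are as follows.

(a) If $b<k$, then $C_{ab}(w)=\sum[X(w')]$. The sum is over the words $w'$ of length $\ell(w)+\deg q_{ab}-1$ obtained by exchanging a letter of $B_a$ with a letter of $B_{b^+}$.

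(b) Let $x$ be the smallest letter of $B_a$. Then
\[ C_{ak}(w)=\sum_{y>x,\ \bar y\notin w}[X(\rho_{xy}w)]-\sum_{y<x,\ \bar y\in w}[X(\rho_{xy}w)]+(t_x-t_1)[X(s_xw)]-\epsilon\,[X(w)] . \]
Both sums are restricted to the letters $y$ with $|y|\ne|x|$ and $\ell(\rho_{xy}w)=\ell(w)+\deg q_{ak}-1$. The third term is omitted unless $x\ne1$ and $\ell(s_xw)=\ell(w)+\deg q_{ak}$. Finally, $\epsilon=1$ if $\deg q_{ak}=1$ and $x$ is barred, and $\epsilon=0$ otherwise.
\end{thm}

The words which occur in $C_{ab}(w)$ are distinct, so there is no cancellation. The last three terms in (b) vanish unless the letter $1$ lies in a block before $B_a$. This cannot happen for a Grassmannian, and there the first sum gives the two quantum terms of \cite[Theorem 1.1]{MS}; see Example \ref{ex:grass}.

We turn to K theory. Put $[k]=\{1,\dots,k\}$, $X=X_{[k]}$ and $P_a=\det\cS_a$. Let $\pi_a:X\to X_{[k]\setminus\{a\}}$ and $\pi:X\to X_I$ be the projections, where $X_\emptyset$ is a point. Define operators on $K_T(X)$ by $\partial_a=\pi_a^*\pi_{a*}$ and $\bd_a=\partial_a-1$. Using the parameters $q_1,\dots,q_k$ of $X$, for $a\le j\le k$ set
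\begin{equation}\label{E:G}
\begin{split}
G_{aj}&=1-\sum_{b=j}^k q_{ab}\,(\partial_a\cdots\partial_{j-1})(\bd_j\cdots\bd_{b-1})\,\partial_b\,(\partial_{b-1}\cdots\partial_j)(\bd_{j-1}\cdots\bd_a),\\
G_j&=G_{jj}\,G_{j-1,j}\cdots G_{1j}.
\end{split}
\end{equation}

\begin{thm}[Quantum K Chevalley formula]\label{thm:QK}
Assume that $k\le n$.

(a) In $\QK_T(X)$ we have $P_j\star\gamma=G_j(P_j\cdot\gamma)$ for all $j\in[k]$ and $\gamma\in K_T(X)$.

(b) In $\QK_T(X_I)$ we have $P_j\star\gamma=\pi_*G_j\pi^*(P_j\cdot\gamma)$ for all $j\in I$ and $\gamma\in K_T(X_I)$, where $q_a$ is set equal to $1$ for $a\notin I$.
\end{thm}

The action of the $\partial_a$ on Schubert classes is given in \S\ref{ss:demazure}. Theorem \ref{thm:QK} does not cover $k=n+1$. Its formula is false when $n$ and $n+1$ both belong to $I$ (Remark \ref{rmk:fail}), and we leave open the case $n+1\in I$, $n\notin I$.

The proof in \cite{MS} uses the fact that curve neighborhoods in $\IG(k,2n+1)$ never exceed their expected dimension. This fails for flags, because the fiber dimension of $\pi_k$ jumps. We argue instead that the operators $G_jP_j$ satisfy a commutation relation which the true Chevalley operators also satisfy. The first discrepancy between the two families is then block diagonal in the basis of fixed points. In cohomology it vanishes for degree reasons, apart from a few cases computed directly. In K theory the degree count is replaced by an estimate for the torus weights on the space of stable maps.

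Several ingredients have known models. Commuting Chevalley operators built from divided differences are due to Peterson and to Fomin, Gelfand and Postnikov \cite{FGP}, and Mare \cite{mare} characterized $\QH^*(G/B)$ by formal properties. The passage to partial flags adapts Woodward's argument \cite{woodward}, and the specialization $q_a=1$ follows Kato's theorem for $G/P$ \cite{kato}. We also use Givental's calculation of residues \cite{givental} and the rigidity method of letting equivariant parameters go to infinity \cite{okounkov}.

\subsection{Organization of the paper}
Sections \ref{s:prelim} and \ref{s:GW} collect the background. In section \ref{s:comm} we prove the commutation relation. Theorem \ref{thm:QH} is proved in sections \ref{s:two} and \ref{s:words}, and Theorem \ref{thm:QK} in section \ref{s:K}. Section \ref{s:alg} explains how to obtain all structure constants, and section \ref{s:ex} contains examples.

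\section{Preliminaries}\label{s:prelim}

Throughout, $N=n+1$, $Y=Y_{[k]}$ and $L_a=\cS_a/\cS_{a-1}=P_a/P_{a-1}$. The projections of $Y$ are also denoted by $\pi_a$ and $\pi$.

\subsection{Schubert varieties}
The $T$-fixed points of $Y_I$ are the words: $V_a$ is spanned by the $\be_x$ with $x\in B_c$, $c\le a$. The variety $Y(w)$ is the closure of the Borel orbit of $w$. List the letters as $w(1),\dots,w(k)$, block by block, with each block increasing. Then
\begin{equation}\label{E:length}
\ell(w)=\sum_{a=1}^k\#\{y<w(a):\ |y|\ne|w(1)|,\dots,|w(a-1)|\}.
\end{equation}
The subvariety $X_I$ is the zero scheme of a regular section of $\cS_k^*\otimes\C_{-t_1}$.

The equivariant cohomology and K theory of $X_I$ and $Y_I$ are free modules on the Schubert classes. The map $\iota_*$ is injective, and $\iota^*$ becomes surjective over the fraction field of the coefficient ring. For a linear operator $U$ on one of these modules we define its {\em entries} by
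\[ (U\gamma)|_w=\sum_{w'}U(w,w')\,\gamma|_{w'} . \]

\subsection{The moment graph}
The $T$-stable curves through $w$ in $Y_I$ join it to the words obtained by one of the following moves:
\begin{enumerate}
\item[(E1)] exchange two letters in different blocks;
\item[(E2)] replace a letter $x$ by $y$, where $y=\bar x$ or $|y|$ does not occur in $w$;
\item[(E3)] replace two letters $x,y$ by $\bar y,\bar x$ respectively.
\end{enumerate}
On these curves $\cS_k$ is the sum of a trivial bundle and, respectively, zero, one or two copies of $\cO(-1)$. For an equivariant line bundle $L$, the classical Chevalley formula states that
\begin{equation}\label{E:chev}
c_1(L)\cup[Y(w)]=c_1(L)|_w\,[Y(w)]+\sum_v\deg(L|_{\Gamma_{vw}})\,[Y(v)] .
\end{equation}
Here $v$ runs over the words of length $\ell(w)-1$ joined to $w$ by a $T$-stable curve $\Gamma_{vw}$. By the projection formula, the same holds in $X_I$.

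We identify $H_2(X_I)=H_2(Y_I)$ with $\Z^I$ by $d_a=\int_dh_a$. Let $\alpha_a$ be the unit vectors, and define $\alpha_{ab}$ by $q^{\alpha_{ab}}=q_{ab}$. In the rest of this section $I=[k]$. Put $\varepsilon_a=\alpha_{ak}$, so that $d=\sum n_a\varepsilon_a$ with $n_a=d_a-d_{a-1}$ and $d_0=0$. The three moves, made at positions $a<b$ or at position $a$, have degrees $\varepsilon_a-\varepsilon_b$, $\varepsilon_a$ and $\varepsilon_a+\varepsilon_b$. Let $\varpi_j(w)=t_{w(1)}+\dots+t_{w(j)}$ be the weight of $P_j$ at $w$.

Let $d\ne0$ be effective. We say that $w,w'$ are {\em $d$-equivalent} if $d_j\varpi_i-d_i\varpi_j$ has the same value at $w$ and $w'$ for all $i,j$.

\begin{lemma}\label{lemma:classes}
A $d$-equivalence class has $2(N-k)+2$ elements if $d=m\varepsilon_a$, and its words then differ only at position $a$. It has at most two elements if $d=m(\varepsilon_a\pm\varepsilon_b)$ with $a<b$, and one element otherwise. If $n_a\ne0$, the words of a class have distinct $a$-th letters.
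\end{lemma}

\begin{proof}
The condition says that $t_{w'(a)}-t_{w(a)}=n_a\beta$ for all $a$ and some rational weight $\beta$. This gives the last claim and the case $d=m\varepsilon_a$. If $w\ne w'$, the nonzero differences are proportional roots, hence agree up to sign. A root involves at most two absolute values, so at most two $n_a$ are nonzero. If there are two, then $w'$ arises from $w$ by the move (E1) or (E3) at these positions, according as $n_b=-n_a$ or $n_b=n_a$.
\end{proof}

\subsection{Demazure operators}\label{ss:demazure}
On $Y$ each $\pi_a$ is a projective bundle with tautological line bundle $L_a$. The fiber is $\PP^1$ for $a<k$ and $\PP^{2(N-k)+1}$ for $a=k$. Write $\Pi=\pi_k^*\pi_{k*}$, taken on $Y$. Let $s$ be a variable, and define operators on $K_T(Y)[s]$ by
\[ \partial_a=\pi_a^*\pi_{a*}\quad(a<k),\qquad \partial_k=\Pi\circ(1-sL_k). \]
The variety $X$ is the zero divisor of a section of $L_k^*\otimes\C_{-t_1}$ on $\pi_k^{-1}(X_{[k-1]})\subset Y$. By base change, at $s=e^{t_1}$ the map $\iota^*$ intertwines the operators just defined with the operators $\partial_a$ on $K_T(X)$. For the same reason, on $K_T(X)$ we have
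\begin{equation}\label{E:push}
\iota_*\partial_a=\partial_a\iota_*\quad(a<k),\qquad \iota_*\partial_k=(1-e^{t_1}L_k)\,\Pi\,\iota_* .
\end{equation}
The cohomological versions of these facts hold with $1-e^{t_1}L_k$ replaced by $\xi=c_1(L_k^*)-t_1$.

On $Y$, the operator $\pi_a^*\pi_{a*}$ sends $[\cO_{Y(w)}]$ to the class of the structure sheaf of $\pi_a^{-1}\pi_a(Y(w))$. Thus for $a<k$ it puts $w(a),w(a+1)$ in decreasing order, and $\Pi$ replaces $w(k)$ by the largest possible letter. Together with \eqref{E:push} and the classical Chevalley formula in $K_T(Y)$ \cite{LP}, this expands Theorem \ref{thm:QK} in the Schubert basis.

Put $\varphi_a(\lambda)=1$ for $a<k$ and $\varphi_k(\lambda)=1-s\lambda$. By localization, the entry $\partial_a(v,v')$ on $Y$ vanishes unless $v,v'$ lie in one fiber of $\pi_a$. In that case
\begin{equation}\label{E:entry}
\partial_a(v,v')=\kappa_a(v'):=\frac{\varphi_a(L_a|_{v'})}{\prod_{v''\ne v'}(1-L_a|_{v'}/L_a|_{v''})},
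\end{equation}
where $v''$ runs over the fixed points of this fiber.

\begin{lemma}\label{lemma:rel}
The following relations hold on $K_T(Y)[s]$.

(a) $\partial_a^2=\partial_a$; \ $\partial_a\partial_b=\partial_b\partial_a$ for $|a-b|>1$; \ $\partial_{a-1}\partial_a\partial_{a-1}=\partial_a\partial_{a-1}\partial_a$ for $1<a<k$; and $(\partial_{k-1}\partial_k)^2=(\partial_k\partial_{k-1})^2$.

(b) $\partial_aP_j=P_j\partial_a$ for $a\ne j$. For $a<k$ we have $L_{a+1}\bd_a=\partial_aL_a$ and $\bd_aL_{a+1}=L_a\partial_a$.
\end{lemma}

\begin{proof}
Part (b) follows from \eqref{E:entry}. The relations in (a) without $\partial_k$ are standard, and the commutation of distant operators is base change. We have $\Pi^2=\Pi$ and $\Pi L_k\Pi=0$, so $\partial_k^2=\partial_k$.

Write $\partial=\partial_{k-1}$. By (b), $(1-sL_k)\partial=\partial(1-sL_{k-1})-sL_k$. Hence
\[ \partial_k\,\partial\,\partial_k=\Pi\,\partial\,\Pi\,(1-sL_{k-1})(1-sL_k). \]
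The product $(1-sL_{k-1})(1-sL_k)$ commutes with $\partial$, so it suffices to show $(\partial\Pi)^2=(\Pi\partial)^2$. Take two isotropic flags $l\subset H$ and $l'\subset H'$ of dimensions $1,2$ in $V_{k-2}^\perp/V_{k-2}$. Choose a line $l''\subset H\cap l'^\perp$ and an isotropic plane $H''\supset l''+l'$. The chain $(l,H)$, $(l'',H)$, $(l'',H'')$, $(l',H'')$, $(l',H')$ moves alternately in fibers of $\pi_{k-1}$ and $\pi_k$, and it can be read in either direction. So both operators send $[\cO_{Y(w)}]$ to the class of the preimage of the image of $Y(w)$ in $Y_{[k-2]}$.
\end{proof}

\section{Equivariant Gromov--Witten invariants}\label{s:GW}

The moduli stack $\Mb_{0,m}(Y_I,d)$ is smooth and irreducible, and the maps with smooth domain are dense in it \cite{FP,KP}. Let $\cE$ be the vector bundle of rank $d_k$ whose fiber at $f:(C,p_1,\dots,p_m)\to Y_I$ is $H^0(C,f^*\cS_k^*(-p_1))$. For any class $\theta$ on this stack we have
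\begin{equation}\label{E:lefschetz}
\begin{split}
\ev_{1*}\big(\theta\cap[\Mb_{0,m}(X_I,d)]^{vir}\big)&=\iota^*\ev_{1*}\big(\theta\cup c_{d_k}(\cE\otimes\C_{-t_1})\big),\\
\ev_{1*}\big(\theta\cdot\cO^{vir}_{\Mb_{0,m}(X_I,d)}\big)&=\iota^*\ev_{1*}\big(\theta\cdot\lambda_{-1}(e^{t_1}\cE^*)\big),
\end{split}
\end{equation}
in cohomology and in K theory respectively. Indeed, the virtual classes push forward to the Euler classes of the bundle with fiber $H^0(C,f^*\cS_k^*)\otimes\C_{-t_1}$ \cite{KKP,lee}. Up to the character, this bundle is an extension of $\ev_1^*\cS_k^*$ by $\cE$. So \eqref{E:lefschetz} holds after applying the injective map $\iota_*$.

\subsection{Quantum cohomology}
For $d\ne0$ define $D_d(\gamma)=\ev_{1*}(\ev_2^*\gamma\cap[\Mb_{0,2}(X_I,d)]^{vir})$. This is a self-adjoint operator on $H^*_T(X_I)$ of complex degree $1-\deg q^d$. By the divisor axiom,
\begin{equation}\label{E:div}
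h_j\star\gamma=h_j\cup\gamma+\sum_{d\ne0}d_j\,q^dD_d(\gamma).
\end{equation}

\subsection{Quantum K theory}
For $\gamma,\gamma'\in K_T(X_I)$ let
\[ \langle\gamma,\gamma'\rangle_d=\ev_{1*}\big(\ev_2^*\gamma\cdot\ev_3^*\gamma'\cdot\cO^{vir}_{\Mb_{0,3}(X_I,d)}\big),\qquad \langle\gamma,\gamma'\rangle=\sum_{d\ge0}q^d\langle\gamma,\gamma'\rangle_d . \]
The product of Givental and Lee \cite{lee} on $\QK_T(X_I)=K_T(X_I)[[q]]$ is characterized by $\langle\gamma\star\gamma',1\rangle=\langle\gamma,\gamma'\rangle$.

Let $z$ be a variable and let $\tau_j$ be the substitution $q_j\mapsto zq_j$. Let $\cL$ be the cotangent line at $p_1$ on the space of two-pointed maps. The {\em fundamental solution} is the operator
\[ J^{X_I}(\gamma)=\gamma+\sum_{d\ne0}q^d\ev_{1*}\Big(\frac{\ev_2^*\gamma}{1-z\cL}\cdot\cO^{vir}_{\Mb_{0,2}(X_I,d)}\Big). \]
We use the following theorem of Givental--Tonita and Iritani--Milanov--Tonita \cite[Corollary 2.9, Proposition 2.10]{IMT}; see \cite[\S1.5]{ACT} for the equivariant setting. It holds for any smooth projective variety, with line bundles $P_j$ whose duals give a nef basis of $H^2$.

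\begin{thm}\label{thm:IMT}
Each coefficient of $q^d$ in $A_j=(J^{X_I})^{-1}P_j\,\tau_j(J^{X_I})$ is a polynomial in $z$. The operator $A_j|_{z=1}$ is quantum multiplication by $A_j|_{z=1}(1)$.
\end{thm}

\section{Commuting operators}\label{s:comm}

In this section $I=[k]$, and $k=n+1$ is allowed. We prove the following.

\begin{prop}\label{prop:flat}
The operators $\cA_j=G_jP_j\tau_j$, $j\in[k]$, commute on $K_T(Y)[s,z][[q]]$, and therefore on $K_T(X)[z][[q]]$.
\end{prop}

Consider power series in $q$ over the abstract algebra with the relations of Lemma \ref{lemma:rel}(a). They have an anti-involution $*$ fixing the $\partial_a$ and the $q_a$, and we call its fixed elements {\em symmetric}. Define
\[ Z_k=\partial_k,\quad Z_a=\partial_a+q_{a+1}\bd_aZ_{a+1}\partial_a,\quad F_a=1-q_aZ_a,\quad \Theta_a=F_aF_{a+1}\cdots F_k,\quad\Theta_{k+1}=1 . \]
Then $G_{aj}=1-q_{aj}\,\partial_a\cdots\partial_{j-1}\,Z_j\,\bd_{j-1}\cdots\bd_a$. In particular $G_{aa}=F_a$.

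\begin{lemma}\label{lemma:sym}
(a) For $2\le a\le k$ we have $(\partial_{a-1}Z_a)^2=(Z_a\partial_{a-1})^2$.

(b) The elements $Z_a\Theta_{a+1}$ and $\Theta_a$ are symmetric.
\end{lemma}

\begin{proof}
Both claims hold for $a=k$. We use descending induction, and write $K=Z_{a+1}$ and $q=q_{a+1}$.

(a) Put $\sx=\partial_{a-1}$, $\sy=\partial_a$ and $\sm=\sx\sy\sx=\sy\sx\sy$, so that $Z_a=\sy+q\bar\sy K\sy$. We have
\[ \sx K=K\sx,\qquad K\sm=\sx K\sm,\qquad \sy\sx\bar\sy=\bar\sx\sy\sx,\qquad \sx\bar\sy\bar\sx=\bar\sy\bar\sx\sy=\sm-\sx\sy . \]
Compare the coefficients of the powers of $q$ in $(\sx Z_a)^2$ and $(Z_a\sx)^2$. Both constant terms are $\sm$. The linear terms are $\sx\bar\sy K\sm$ and $\bar\sx\sy K\sm+\bar\sy K\sm$, and both equal $(\sm-1)K\sm$. The quadratic terms are $\sx\bar\sy\bar\sx\,K\sy K\,\sx\sy$ and $\bar\sy\bar\sx\,K\sy K\sy\,\sx\sy$. They agree because $K\sy K\sy=\sy K\sy K$ by induction.

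(b) Now put $\sx=\partial_a$. Then
\[ Z_a\Theta_{a+1}=\big(\sx+q(\sx K\sx-\sx K-K\sx)+q^2(K\sx K-\sx K\sx K)\big)\Theta_{a+2}. \]
By induction $\Theta_{a+2}$ is symmetric and $\Theta_{a+2}K^*=K\Theta_{a+2}$. Also $\Theta_{a+2}$ commutes with $\sx$. So $*$ acts on this expression by reversing each monomial in $\sx$ and $K$, which has no effect by (a). Finally, $\Theta_a=\Theta_{a+1}-q_aZ_a\Theta_{a+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
For $a\le j$ let $\cA_j^{(a)}=G_{jj}\cdots G_{aj}P_j\tau_j$. Fix $a<j$. We first show that $\cA_a^{(a)}$ and $\cA_j^{(a)}$ commute.

Let $\Psi^a$, $\Psi^j$ and $\Psi^{aj}$ be obtained from $\Theta_a^{-1}$ by setting $q_a$, $q_j$, or both, equal to zero. They are symmetric. Since $\partial_b$ occurs in $\Theta_a$ only together with $q_b$, the element $\Psi^a$ commutes with $P_a\tau_a$, the element $\Psi^j$ with $P_j\tau_j$, and $\Psi^{aj}$ with both. Put $c=\partial_a\cdots\partial_{j-1}$ and $\bar c=\bd_a\cdots\bd_{j-1}$. Then
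\[ F_a=F_a|_{q_j=0}-q_{aj}\,\bar c\,Z_j\,c^*,\qquad \Psi^j\cdot F_a|_{q_j=0}=\Psi^{aj},\qquad F_a\bd_a=\bd_a . \]
The last two identities give $\Psi^j\bar c=\Psi^{aj}\bar c$, and so
\[ R:=\Psi^j\Theta_a\Psi^a=\Psi^jF_a=\Psi^{aj}(1-q_{aj}\,\bar c\,Z_j\,c^*). \]
Write $\Psi^{aj}=\Psi'\Theta_{j+1}^{-1}$, where $\Psi'$ is a series in $\partial_{a+1},\dots,\partial_{j-1}$. Let $\Phi$ be the result of replacing each $\partial_b$ in the factor $\Psi'$ by $\partial_{b-1}$. The $\bd_b$ with $b<k$ satisfy the same braid relations as the $\partial_b$. Hence
\[ \Psi^{aj}c=c\,\Phi,\qquad\Psi^{aj}\bar c=\bar c\,\Phi,\qquad\bar c^*\Psi^{aj}=\Phi\,\bar c^* . \]
By Lemma \ref{lemma:sym}(b) we have $M:=\Phi Z_j=Z_j^*\Phi$. Therefore
\begin{equation}\label{E:R}
R=\Psi^{aj}-q_{aj}\,\bar c\,M\,c^*,\qquad R^*=\Psi^{aj}-q_{aj}\,c\,M\,\bar c^*=\Psi^{aj}G_{aj}.
\end{equation}
On the other hand $R^*=\Psi^a\Theta_a\Psi^j$, so $\Theta_a\Psi^j=\Theta_{a+1}\Psi^{aj}G_{aj}$. Descending induction on $a$, starting from $\Theta_j\Theta_{j+1}^{-1}=G_{jj}$, gives $\Theta_a\Psi^j=G_{jj}\cdots G_{aj}$. It follows that
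\[ \cA_a^{(a)}\cA_j^{(a)}=\Theta_a\,P_a\tau_a\,R^*P_j\tau_j,\qquad \cA_j^{(a)}\cA_a^{(a)}=\Theta_a\,P_j\tau_j\,R\,P_a\tau_a . \]
The element $M$ involves neither $q_a$ nor $q_j$. By \eqref{E:R}, the two products agree if $c\,M\,\bar c^*U=U\bar c\,M\,c^*$, where $U=P_j/P_a$. Lemma \ref{lemma:rel}(b) gives $U\bar c=c\,U'$ and $\bar c^*U=U'c^*$, where $U'=P_{j-1}/P_{a-1}$. Moreover $U'$ commutes with $M$, which involves neither $\partial_{j-1}$ nor $\partial_{a-1}$. This proves the claim.

Now let $i,j>a$, and write the commutator of $\cA_i^{(a)}$ and $\cA_j^{(a)}$ as $Q\tau_i\tau_j$. It commutes with $\cA_a^{(a)}$, and it vanishes at $q_a=0$ by descending induction on $a$. If $Q\ne0$, let $q_a^mQ_m$ be its lowest term in $q_a$. Then $m\ge1$ and $z^mP_aQ_m=Q_mP_a$. Comparing orders of vanishing at $z=0$ gives a contradiction. The case $a=1$ is the proposition.
\end{proof}

\section{Two-point Gromov--Witten invariants}\label{s:two}

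In this section and the next, $\partial_a=\pi_a^*\pi_{a*}$ and $\Pi$ act on equivariant cohomology. On $X$ the operator $\partial_a$ has degree $1-\deg q_a$.

\subsection{The case $I=[k]$}

\begin{prop}\label{prop:complete}
On $H_T^*(X)$ we have
\[ D_{\alpha_{ab}}=\partial_a\cdots\partial_{b-1}\,\partial_b\,\partial_{b-1}\cdots\partial_a-\delta_{a,N}\qquad(a\le b\le k), \]
and $D_d=0$ for all other $d\ne0$.
\end{prop}

\begin{proof}
Let $D'_d$ be the claimed value of $D_d$, and put $H_j=h_j+\sum d_jq^dD'_d$. We first check that the $H_j$ commute. Transport the K-theoretic operators to completed cohomology by the Chern character. By Riemann--Roch, the lowest degree part of the K-theoretic $\partial_a$ is the cohomological $\partial_a$. The same holds for $\bd_a$ if $a<k$. Counting the degrees of the $q_a$, we get
\[ G_jP_j=1-(H_j+\delta_{j,N}\,q_j)+(\text{terms of degree}\ge2). \]
The degree $2$ part of Proposition \ref{prop:flat} at $z=1$ gives $[H_i,H_j]=0$.

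Next we treat the small degrees. The space $\Mb_{0,2}(Y,\alpha_a)$ is the blow-up of the diagonal in the fiber square of $\pi_a$. Let $\Delta$ be the preimage of the diagonal. If $a<k$ then $\cE=0$, and $D_{\alpha_a}=\partial_a$ by \eqref{E:lefschetz}. If $a=k$, evaluation at $p_2$ gives $\cE\simeq\ev_2^*L_k^*(-\Delta)$, so $c_1(\cE\otimes\C_{-t_1})=\ev_2^*\xi-[\Delta]$. The divisor $\Delta$ is contracted by $(\ev_1,\ev_2)$ unless $k=N$. Hence $D_{\alpha_k}=\partial_k-\delta_{k,N}$.

If $k=N$, then $\pi_k:X\to X_{[k-1]}$ is an isomorphism outside the locus $\be_1\in V_{k-1}$. This locus has codimension $2$, and the fibers over it are lines. So the fiber square of $\pi_k$ has dimension $\dim X$. It contains the image of $\Mb_{0,2}(X,2\alpha_N)$, whose virtual dimension is $\dim X+1$. Hence $D_{2\alpha_N}=0$.

Suppose that $\delta=D_d-D'_d\ne0$, with $d$ minimal. The operators \eqref{E:div} commute, and so do the $H_j$. Comparing the coefficients of $q^d$ in these relations shows that $\delta$ commutes with every $d_jh_i-d_ih_j$. So if $\delta(w,w')\ne0$, then $w$ and $w'$ lie in one $d$-equivalence class $\Omega$ of odd words. Choose $a$ with $n_a\ne0$, and apply $\delta$ to $\prod_{v\in\Omega\setminus\{w'\}}(c_1(L_a)-t_{v(a)})$. The restriction of the result to $w$ is
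\[ \delta(w,w')\prod_{v\in\Omega\setminus\{w'\}}(t_{w'(a)}-t_{v(a)}), \]
a nonzero polynomial of degree $\#\Omega-\deg q^d$. Thus $\deg q^d\le\#\Omega$. Since $\deg q^{\varepsilon_a}=2(N-a)+1$, Lemma \ref{lemma:classes} leaves only the degrees $\alpha_a$ and, if $k=N$, the degree $2\alpha_N$. These were treated above.
\end{proof}

\subsection{Partial flags}

\begin{prop}\label{prop:partial}
On $H^*_T(X_I)$ we have $D_d=0$ unless $d=\alpha_{ab}$ for some $a\le b$ in $I$. Moreover,
\[ \pi^*D_{\alpha_{ak}}=\big(\partial_{a^-+1}\cdots\partial_{k-1}\,\partial_k\,\partial_{k-1}\cdots\partial_a-\epsilon_0\big)\pi^*, \]
where $\epsilon_0=1$ if $\deg q_{ak}=1$, and $\epsilon_0=0$ otherwise.
\end{prop}

\begin{proof}
Let $f:\PP^1\to Y_I$ be a general map of degree $d$. For $c\in I$ write
\[ f^*(\cS_c/\cS_{c^-})=\bigoplus_{c^-<i\le c}\cO(-n_i),\qquad n_{c^-+1}\le\dots\le n_c, \]
and put $\tilde d=\sum n_i\varepsilon_i\in H_2(Y)$. A lift of $f$ to $Y$ of degree $\tilde d$ is a flag of subbundles of maximal degree in each of these bundles. Such a flag refines the Harder--Narasimhan filtration by constant flags in its graded pieces. So evaluation at $p_1$ identifies the space of lifts with a fiber of $\pi':Y\to Y_{I'}$, where $I'=I\cup\{i<k:n_i<n_{i+1}\}$. By irreducibility, this is the general fiber of $\Mb_{0,2}(Y,\tilde d)\to\Mb_{0,2}(Y_I,d)$. The bundle $\cE$ is compatible with this map. Choose a homogeneous class $\eta$ with $\pi'_*\eta=1$. Then \eqref{E:lefschetz} and the projection formula give
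\[ D_d(\gamma)=\pi_*\big(\eta\cup D_{\tilde d}(\pi^*\gamma)\big). \]
By Proposition \ref{prop:complete} this vanishes unless $\tilde d=\varepsilon_a-\varepsilon_{b+1}$ with $a\le b\le k$, where $\varepsilon_{k+1}=0$. The inequalities on the $n_i$ then force $a,b\in I$, and $d=\alpha_{ab}$.

Let $d=\alpha_{ak}$. On a curve of type (E2) which changes a letter of $B_a$, the splitting type is given by $\varepsilon_a$. It is balanced, hence general. So $\tilde d=\varepsilon_a$, and $I'\cup\{0\}=I\cup\{0,a-1\}$. By the braid relations, $D_{\varepsilon_a}$ commutes with $\partial_i$ for $i\notin I'$. Thus $D_{\varepsilon_a}(\pi^*\gamma)$ is killed by these $\partial_i$, and it is a pullback from $X_{I'}$. Since $\pi^*\pi_*=\partial_{a^-+1}\cdots\partial_{a-1}\,\pi'^*\pi'_*$, we obtain
\[ \pi^*D_d=\partial_{a^-+1}\cdots\partial_{a-1}\,D_{\varepsilon_a}\,\pi^* . \]
The summand $-\delta_{a,N}$ of $D_{\varepsilon_a}$ contributes only if $a=N$ and $a^-=N-1$, because $\partial_{a-1}\pi^*=0$ when $a^-<a-1$. As $\deg q_{ak}=2N-a-a^-$, this is the condition $\deg q_{ak}=1$.
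\end{proof}

\section{The equivariant quantum Chevalley rule with words}\label{s:words}

Fix $a\in I$ and put $m=\deg q_{ak}=2N-a-a^-$. Let $v$ be a word with one letter missing from the block $B_a$. A letter is {\em free} for $v$ if its absolute value does not occur in $v$. For a free letter $g$, let $v+g$ be the word with $g$ added to $B_a$, and define
\[ \hgt_v(g)=\#\{y<g: y\text{ free}\}+\#\{y<g:y\in B_a\}+2\,\#\{y<g: y\in B_c,\ c>a\}. \]

\begin{lemma}\label{lemma:height}
We have $\ell(v+g)=\ell(v)+\hgt_v(g)-(k-1-a^-)$ and $0\le\hgt_v(g)\le m$. The value $0$ (respectively $m$) is attained exactly when $g$ is smaller (respectively larger) than all other free letters and all letters in the blocks $B_c$, $c\ge a$.
\end{lemma}

\begin{proof}
Append $g$ at the end of $v$. This adds $\#\{y<g: y\text{ free}\}$ to the sum \eqref{E:length}. Moving $g$ to the left past a letter $y$ adds $1$ if $y<g$, and $-1$ otherwise. To reach its place, $g$ passes all later blocks and the larger letters of $B_a$. This gives the formula. The three sets in the definition of $\hgt_v$ have at most $2(N-k)+1$, $a-a^--1$ and $k-a$ elements, which gives the other claims.
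\end{proof}

The lemma applies to any block of any word. In particular, replacing a letter by a smaller one strictly lowers the length.

\begin{proof}[Proof of Theorem \ref{thm:QH}]
By \eqref{E:div} and Proposition \ref{prop:partial} we must compute $D_{\alpha_{ab}}[X(w)]$. If $b<k$ then $\cE=0$. Taking adjoints in \eqref{E:lefschetz} shows that $\iota_*$ intertwines $D_{\alpha_{ab}}$ with the two-point operator of $Y_I$. By the quantum Chevalley formula for $Y_I$ \cite{FW,mihalcea,BM:nbhds}, that operator sends $[Y(w)]$ to $\sum[Y(w')]$. The sum is over the words of length $\ell(w)+\deg q_{ab}-1$ joined to $w$ by a $T$-stable curve of degree $\alpha_{ab}$. This proves (a).

For (b), Proposition \ref{prop:partial} and \eqref{E:push} give
\[ \pi^*\iota_*D_{\alpha_{ak}}[X(w)]=\big((\partial_{a^-+1}\cdots\partial_{k-1})\ \xi\ (\Pi\,\partial_{k-1}\cdots\partial_a)-\epsilon_0\big)\pi^*[Y(w)] . \]
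The class $\pi^*[Y(w)]$ is the Schubert class of $Y$ obtained by listing each block in decreasing order. For $i<k$, the operator $\partial_i$ exchanges the letters at positions $i,i+1$ if they increase, and gives $0$ otherwise. The operator $\Pi$ gives $0$ unless the last letter is the smallest possible one, which it then replaces by its bar. Let $v$ be the word $w$ with $x=\min B_a$ removed. We apply the three factors in turn.

The first factor $\Pi\,\partial_{k-1}\cdots\partial_a$ gives $0$ unless $\hgt_v(x)=0$. In that case it gives the pullback to $Y$ of $[Y(v|\bar x)]$, where $\bar x$ is appended to $v$ as a block of its own.

Next we multiply by $\xi=c_1(L_k^*)-t_1$, using \eqref{E:chev} on the flag manifold which contains $Y(v|\bar x)$. The diagonal coefficient is $t_x-t_1$. The other terms come from the descending moves which involve the last letter:
\begin{itemize}
\item (E2) gives $(v|g)$ with coefficient $1$, where $g$ is the second largest free letter. If $k<N$, then $g=\bar y$, where $y>x$ and $|y|$ does not occur in $w$. If $k=N$, then $g=x$.
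\item (E3) gives $(\rho_{xy}v|\bar y)$ with coefficient $1$, where $y\in v$ and $y>x$.
\item (E1) gives $(\rho_{xy}v|\bar y)$ with coefficient $-1$, where $\bar y\in v$ and $y<x$.
\end{itemize}
A word of the last two kinds occurs exactly when its length is $\ell(v|\bar x)-1$.

The factor $\partial_{a^-+1}\cdots\partial_{k-1}$ sends the class of $(v'|g)$ to $\pi^*[Y(v'+g)]$ if $g$ exceeds all letters of $v'$ in the blocks $B_c$, $c\ge a$. Otherwise it gives $0$. Distinct surviving terms give distinct words. The term $(v|x)$, present for $k=N$, survives only if there are no such letters, that is, if $\epsilon_0=1$. In that case $\hgt_v(x)=0$ means that $x$ is unbarred. So this term and the summand $-\epsilon_0$ add up to $-\epsilon[X(w)]$. Since $v+\bar x=s_xw$ and $\rho_{xy}v+\bar y=\rho_{xy}w$, every other surviving term is listed in (b), with the stated coefficient. It has the stated length by homogeneity.

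Conversely, let $\rho_{xy}w$ be listed in (b), and put $v'=\rho_{xy}v$. By Lemma \ref{lemma:height},
\[ m-1=\ell(v')-\ell(v)+\hgt_{v'}(\bar y)-\hgt_v(x). \]
Suppose that $|y|$ does not occur in $w$. Then $v'=v$ and $\bar y<\bar x$, so $\hgt_v(\bar y)\le m-1$. It follows that $\hgt_v(x)=0$, that $\bar y$ is the second largest free letter, and that $\bar y$ exceeds the letters in the blocks $B_c$, $c\ge a$. Otherwise $v'$ arises from $v$ by lowering one letter, so $\ell(v')\le\ell(v)-1$. Then equality holds, $\hgt_v(x)=0$ and $\hgt_{v'}(\bar y)=m$. In particular $\ell(v'|\bar y)=\ell(v|\bar x)-1$. In both cases the term occurs in the calculation above and survives. Similarly, $\ell(s_xw)=\ell(w)+m$ forces $\hgt_v(x)=0$ and $\hgt_v(\bar x)=m$, so the diagonal term survives. This proves (b).
\end{proof}

If the letter $1$ is not in a block before $B_a$, then $\epsilon=0$, and $\hgt_v(x)=0$ forces $x=1$. So in this case only the first sum in (b) contributes, as claimed in the introduction.

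\section{The Chevalley formula in quantum K theory}\label{s:K}

We now assume $k\le n$, and we take $I=[k]$ until \S\ref{ss:Kpartial}.

\subsection{Two fundamental solutions}
Using $\Mb_{0,2}(Y,d)$, define an operator $J=1+\sum_{d\ne0}q^dJ_d$ on $K_T(Y)[s][[z,q]]$ by
\[ J_d(\gamma)=\ev_{1*}\Big(\frac{\lambda_{-1}(s\cE^*)\cdot\ev_2^*\gamma}{1-z\cL}\Big). \]
By \eqref{E:lefschetz} we have $\iota^*J=J^X\iota^*$ at $s=e^{t_1}$. The map $\ev_1$ is a Zariski locally trivial fibration, so $M_w=\ev_1^{-1}(w)$ is smooth and irreducible. Localization gives
\begin{equation}\label{E:loc}
J_d(w,w')=\sum_F\chi\Big(F,\frac{\lambda_{-1}(s\cE^*)}{(1-z\cL)\,\lambda_{-1}(N^*_{F/M_w})}\Big),
\end{equation}
where $F$ runs over the $T$-fixed components of $M_w$ with $\ev_2(F)=w'$. By the Kawasaki--Riemann--Roch formula, this is a rational function of $z$ which vanishes at $z=\infty$.

\begin{lemma}\label{lemma:poly}
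The entries of each coefficient of $q^d$ in $J^{-1}P_j\tau_j(J)$ are polynomials in $z$.
\end{lemma}

\begin{proof}
Let $X^+=\IF([k+1];2n+3)$ be formed from $\C\be_0\oplus\wtE$, where $\be_0$ spans the kernel of the form. Let an extra factor $\C^*$ act on $\be_0$ with character $s$. The locus $V_1=\C\be_0$ is a $\C^*$-fixed component isomorphic to $Y$. The bundle $P_{j+1}$ restricts on it to $sP_j$, and its normal bundle $\mathcal N$ has class $s^{-1}\cS_k^\perp=s^{-1}(\wtE-\cS_k^*)$. A stable map with $d_1=0$ and $f(p_1)\in Y$ lies in $Y$, and $\chi(C,f^*\mathcal N(-p_1))=-s^{-1}\cE_f$. By virtual localization \cite{qu}, at $q_1=0$ we therefore have $J^{X^+}(\gamma)|_Y=J(\gamma|_Y)$, after shifting the indices of the $q_a$. Now apply Theorem \ref{thm:IMT} to $X^+$.
\end{proof}

\begin{lemma}\label{lemma:J'}
There is an operator $J'=1+\sum_{d\ne0}q^dJ'_d$ on $K_T(Y)[s][[z,q]]$ such that $P_j\tau_j(J')=J'G_jP_j$ for all $j$.
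\end{lemma}

\begin{proof}
Suppose the equations are solved in all degrees less than $d$. Let $U_j$ be the coefficient of $q^d$ in $P_j\tau_j(J')-J'G_jP_j$, and put $\nabla_j(U)=z^{d_j}P_jU-UP_j$. Proposition \ref{prop:flat} gives $\nabla_i(U_j)=\nabla_j(U_i)$. Choose $i$ with $d_i>0$. Then $\nabla_i$ is invertible on power series in $z$, so $J'_d$ can be chosen to make $U_i=0$. It follows that all $U_j$ vanish.
\end{proof}

Write $G_i=\sum_eq^eG_i^e$. For $d_i>0$ the entries of $J'_d$ satisfy
\begin{equation}\label{E:rec}
J'_d(w,w')=\frac1{z^{d_i}e^{\varpi_i(w)-\varpi_i(w')}-1}\sum_{e\ne0}(J'_{d-e}G_i^e)(w,w').
\end{equation}
So they too are rational functions of $z$ which vanish at $z=\infty$. Our goal is to prove $J=J'$.

\subsection{Weight estimates}
Let $\sigma$ be a cocharacter of $T$. For a representation $V$ of a finite cover of $T$, put $|V|_\sigma=\sum_\mu\max(\langle\mu,\sigma\rangle,0)$, where $\mu$ runs over the weights of the dual $V^*$. The next lemma uses the hypothesis $k\le n$.

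\begin{lemma}\label{lemma:weights}
For every $T$-fixed point $f$ of $M_w$ we have $|T_fM_w|_\sigma\ge2\,|\cE_f|_\sigma$.
\end{lemma}

\begin{proof}
Each non-contracted component $C_i$ of the domain $C$ covers a $T$-stable curve $\Gamma_i$, whose normal bundle we call $N_i$. Let $o_i$ be the point of $C_i$ nearest to $p_1$. If $\mathcal V$ is a globally generated equivariant bundle on $Y$, then $H^0(C,f^*\mathcal V(-p_1))$ has the same weights as $\bigoplus_iH^0(C_i,f^*\mathcal V(-o_i))$. We apply this to $\cS_k^*$ and to $T_Y$. The space $T_fM_w$ contains the quotient of $H^0(C,f^*T_Y(-p_1))$ by the infinitesimal automorphisms of $(C,p_1,p_2)$. These embed in $\bigoplus_iH^0(C_i,f^*T_{\Gamma_i}(-o_i))$. So it suffices to prove that
\[ |H^0(C_i,f^*N_i(-o_i))|_\sigma\ge2\,|H^0(C_i,f^*\cS_k^*(-o_i))|_\sigma . \]
Let $\mu$ run over the weights of $H^0(C_i,f^*\cS_k^*(-o_i))^*$. For each $\mu$ we find a separate pair of weights of $H^0(C_i,f^*N_i(-o_i))^*$ of which $2\mu$ is a convex combination. This implies the inequality.

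If $\Gamma_i$ has type (E1), there is no $\mu$. Suppose it has type (E3), or it replaces a letter by its bar. Since $k<N$, there is a letter $y$ whose absolute value occurs at neither end of $\Gamma_i$. The corresponding factor $\C^*\subset T$ fixes $\Gamma_i$ pointwise, and its nontrivial weight spaces in $N_i$ form the summand $\Hom(\cS_k,\C\be_y\oplus\C\be_{\bar y})$. This gives the pairs $\mu\pm t_y$.

In the remaining case $\Gamma_i$ replaces $x$ by $y$ with $|y|\ne|x|$. Moving the line $\C\be_x$ inside $\langle\be_x,\be_y,\be_{\bar x},\be_{\bar y}\rangle$ gives a $\PP^3\subset Y$ which contains $\Gamma_i$ as a line. So $N_i$ contains $\Hom(\cO(-1),\C\be_{\bar x}\oplus\C\be_{\bar y})$, where $\cO(-1)$ is the nontrivial summand of $\cS_k$. This gives the pairs $\mu+t_x$, $\mu+t_y$. They are as required, because $\mu$ is a convex combination of $t_x$ and $t_y$.
\end{proof}

Given a rational function of $s$, $z$ and the characters of $T$, substitute $e^\mu\mapsto u^{\langle\mu,\sigma\rangle}e^\mu$. Its {\em $\sigma$-limit} is the limit as $u\to\infty$, for general values of the other variables.

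\begin{lemma}\label{lemma:limit}
Let $d\ne0$.

(a) All entries of $J_d$ and $J'_d$ have finite $\sigma$-limits, for every $\sigma$.

(b) Suppose that $\langle t_{w(a)},\sigma\rangle=\langle t_{w'(a)},\sigma\rangle=:\sigma_a$ for all $a\le k$, and put $\sigma_{k+1}=0$. If $d_j>0$ and $\sigma_j>\sigma_{j+1}$ for some $j$, then $J_d(w,w')$ and $J'_d(w,w')$ have $\sigma$-limit zero.
\end{lemma}

\begin{proof}
The inequality $\sigma_j>\sigma_{j+1}$ has the following consequence. If a word $v$ satisfies $\langle t_{v(a)},\sigma\rangle=\sigma_a$ for all $a$, then $v$ does not minimize $\langle\varpi_j,\sigma\rangle$ in its fiber of $\pi_j$. Indeed, we can exchange $v(j)$ and $v(j+1)$ if $j<k$, and replace $v(k)$ by its bar if $j=k$.

Consider first $J_d$. The term of \eqref{E:loc} whose component contains $f$ is $O(u^{|\cE_f|_\sigma-|T_fM_w|_\sigma})$. By Lemma \ref{lemma:weights} it is bounded, and it tends to zero if $|T_fM_w|_\sigma>0$. In the situation of (b), choose $v$ in the $\pi_j$-fiber of $w$ with $\langle\varpi_j(v),\sigma\rangle<\langle\varpi_j(w),\sigma\rangle$. Since $d\ge\alpha_j$, some point of $M_w$ has $\ev_2=v$. Divide the Pl\"ucker coordinate of $V_j$ at $p_2$ indexed by $v$ by the one indexed by $w'$. The result is a nonzero rational function on the irreducible stack $M_w$, and it is regular at $f$. Its weight $\varpi_j(w')-\varpi_j(v)$ is positive on $\sigma$. Its leading Taylor term lies in a symmetric power of $T_f^*M_w$, so $|T_fM_w|_\sigma>0$.

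Now consider $J'_d$. The entries $\kappa_a(v')$ in \eqref{E:entry} have finite $\sigma$-limits, and the limit is zero unless $v'$ minimizes $\langle\varpi_a,\sigma\rangle$ in its fiber of $\pi_a$. For $a=k$ this uses the factor $1-L_k^2|_{v'}$ of the denominator. By \eqref{E:rec}, the entry $J'_d(w,w')$ is a finite sum over paths from $w$ to $w'$. Each summand is a product of entries of the $\partial_a$ along the path and of other factors with finite $\sigma$-limit. This proves (a). Suppose that a summand has nonzero limit in the situation of (b). Then every $\langle\varpi_a,\sigma\rangle$ weakly decreases along the path, so it is constant. By \eqref{E:G} the path contains a step $\partial_j$, because $d_j>0$. By the first paragraph this step has limit zero, a contradiction.
\end{proof}

\subsection{Comparison of the solutions}

\begin{prop}\label{prop:JJ}
We have $J=J'$.
\end{prop}

\begin{proof}
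Suppose that $\delta=J_d-J'_d\ne0$, with $d$ minimal. By Lemmas \ref{lemma:poly} and \ref{lemma:J'},
\begin{equation}\label{E:delta}
\big(z^{d_j}e^{\varpi_j(w)-\varpi_j(w')}-1\big)\,\delta(w,w')\ \text{ is a polynomial in $z$, for all $j,w,w'$.}
\end{equation}
A nonzero entry $\delta(w,w')$ vanishes at $z=\infty$, so it has a pole $\zeta$. By \eqref{E:delta} this pole is simple, and $\zeta^{d_j}=e^{\varpi_j(w')-\varpi_j(w)}$ for all $j$. In particular $w$ and $w'$ are $d$-equivalent.

{\em Step 1: if $d=m\alpha_j$, then $\delta$ is diagonal.} The $d$-equivalence classes are the fibers of $\pi_j$. Let $v$ run over the fixed points in the fiber of $w$, and put $\lambda_v=L_j|_v$. Define
\[ \Lambda_m=\prod_{i=1}^m\frac{\varphi_j(z^i\lambda_w)}{\prod_v(1-z^i\lambda_w/\lambda_v)} . \]
We have $G_j=1-q_j\partial_j$ modulo the other $q_a$. Partial fractions give $\sum_v\kappa_j(v)/(1-\lambda/\lambda_v)=\varphi_j(\lambda)/\prod_v(1-\lambda/\lambda_v)$. So \eqref{E:rec} and induction on $m$ yield
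\[ J'_{m\alpha_j}(w,w')=\frac{\Lambda_{m-1}\,\kappa_j(w')}{1-z^m\lambda_w/\lambda_{w'}},\qquad\sum_vJ'_{m\alpha_j}(w,v)=\Lambda_m . \]
Let $w'\ne w$ and $\zeta^m=\lambda_{w'}/\lambda_w$. The polar part of this entry at $z=\zeta$ is
\begin{equation}\label{E:polar}
\frac1m\cdot\frac1{1-z/\zeta}\cdot\frac{\prod_{i=1}^m\varphi_j(\zeta^i\lambda_w)}{\prod_{(i,v)\ne(m,w')}(1-\zeta^i\lambda_w/\lambda_v)},
\end{equation}
where $1\le i\le m$. In \eqref{E:loc}, a pole at $\zeta$ arises only where $\cL$ has weight $(t_{w(j)}-t_{w'(j)})/m$. This happens only at the $m$-fold cover of the line from $w$ to $w'$, totally ramified at $p_1$ and $p_2$. Its automorphism group has order $m$, and $H^0(f^*L_j^*(-p_1))^*$ has characters $\zeta^i\lambda_w$, $1\le i\le m$. By the Euler sequence, $T_f^*M_w$ has characters $\zeta^i\lambda_w/\lambda_v$ with $(i,v)\ne(m,w')$. So this cover contributes the sum of \eqref{E:polar} over the $m$ roots $\zeta$. Hence $\delta(w,w')$ has no poles, and it is zero.

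{\em Step 2.} Fix $w,w'$ with $\delta(w,w')\ne0$. Let $\Omega=\{w\}$ if $d$ is as in Step 1, and let $\Omega$ be the $d$-equivalence class of $w$ otherwise. In both cases $\delta(w,v)=0$ for $v\notin\Omega$.

We claim that there is a cocharacter $\sigma$, orthogonal to all differences $t_{v(a)}-t_{w(a)}$ with $v\in\Omega$, which satisfies the hypothesis of Lemma \ref{lemma:limit}(b). The forms $t_{w(j)}-t_{w(j+1)}$ with $d_j>0$ are linearly independent, where $t_{w(k+1)}:=0$. This settles the case $\#\Omega=1$. If $\#\Omega=2$, there are at least two such forms, while the differences span a line. If $\#\Omega>2$, then $d=m\varepsilon_a$ with $a<k$, and we take the coordinate cocharacter with $\langle t_{w(k)},\sigma\rangle=1$. This proves the claim.

Choose $a$ with $n_a\ne0$ and $j$ with $d_j>0$. Apply $\delta$ to the class $\prod_{v\in\Omega\setminus\{w'\}}(1-e^{-t_{v(a)}}L_a)$ and restrict to $w$. The result is a power series in $z$ with coefficients in $K_T(pt)[s]$. Together with \eqref{E:delta}, this shows that
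\[ \delta(w,w')\,\big(z^{d_j}e^{\varpi_j(w)-\varpi_j(w')}-1\big)\prod_{v\in\Omega\setminus\{w'\}}\big(1-e^{t_{w'(a)}-t_{v(a)}}\big)\ \in\ K_T(pt)[s,z]. \]
The factors after $\delta(w,w')$ are nonzero, and the substitution $e^\mu\mapsto u^{\langle\mu,\sigma\rangle}e^\mu$ does not change them. So it turns $\delta(w,w')$ into a Laurent polynomial in $u$. By Lemma \ref{lemma:limit}(a), applied to $-\sigma$, this polynomial is bounded as $u\to0$. By Lemma \ref{lemma:limit}(b) it tends to zero as $u\to\infty$. Hence it is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:QK}(a)]
Set $s=e^{t_1}$ in Proposition \ref{prop:JJ} and restrict to $X$. This gives
\begin{equation}\label{E:diff}
P_j\tau_j(J^X)=J^XG_jP_j .
\end{equation}
By Theorem \ref{thm:IMT}, the operator $G_jP_j$ is quantum multiplication by $G_j(P_j)$. We have $\bd_a(P_j)=0$ for $a<j$. Also $\partial_j(P_j)=0$: for $j<k$ because $\cO(-1)$ is acyclic on $\PP^1$, and for $j=k$ because $\cO(-1)$ and $\cO(-2)$ are acyclic on $\PP^{2(N-k)+1}$. So $G_j(P_j)=P_j$ by \eqref{E:G}.
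\end{proof}

\begin{remark}\label{rmk:fail}
For $k=n+1$ the same calculation gives $G_k(P_k)=P_k-q_ke^{t_1}P_{k-1}$. So if $n,n+1\in I$, the formula of Theorem \ref{thm:QK} already fails for $P_k\star1$.
\end{remark}

\subsection{Partial flags}\label{ss:Kpartial}
Call an effective degree $\tilde d\in H_2(Y)$ {\em deep} if its coordinates satisfy $n_a-n_{a+1}\ge2$ for all $a\in[k]\setminus I$.

\begin{lemma}\label{lemma:deep}
If $\tilde d$ is deep and $d=\pi_*\tilde d$, then $\langle\gamma,\gamma'\rangle_{\tilde d}=\pi^*\langle\pi_*\gamma,\pi_*\gamma'\rangle_d$ for all $\gamma,\gamma'\in K_T(X)$.
\end{lemma}

\begin{proof}
Consider the map of smooth irreducible stacks
\[ \phi:\Mb_{0,3}(Y,\tilde d)\longrightarrow\Mb_{0,3}(Y_I,d)\times_{Y_I^3}Y^3 . \]
The bundle $\cE$ is compatible with $\phi$. By \eqref{E:lefschetz} and flat base change, it suffices to prove $R\phi_*\cO=\cO$.

A lift of $f:\PP^1\to Y_I$ refines the flag $W_c=f^*\cS_c$, $c\in I$, by subbundles $W_a$ of degree $-\tilde d_a$. In a fiber of $\phi$, these are prescribed at $p_1,p_2,p_3$. Choose them in order of increasing $a$. For $c^-<a<c$, the choices of $W_a/W_{a-1}$ form an open subset of $\PP H^0(\mathcal V)$. Here $\mathcal V\subset\mathcal Hom(\cO(-n_a),W_c/W_{a-1})$ is the subsheaf of maps with values in the prescribed lines at the marked points. Along any lift, $\mathcal V$ is filtered by line bundles of degrees $0$ and $n_a-n_b-3\ge-1$, where $a<b\le c$. So $H^1(\mathcal V)=0$. Thus the dense locus of maps with smooth domain is obtained from the target of $\phi$ by repeatedly taking open subsets and projective bundles. Hence $\phi$ is surjective with rational general fiber.

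A surjective projective morphism with rational general fiber, between varieties with rational singularities, satisfies $R\phi_*\cO=\cO$ (\cite[Theorem 7.1]{kollar}; see \cite[Theorem 3.1]{BM:qk}). We apply this over an \'etale chart of the target, to the coarse space of the source, which has quotient singularities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:QK}(b)]
Fix an effective $d\in H_2(X_I)$. Lift it to $\tilde d$ by setting $\tilde d_a=r(a-c^-)(c-a)$ for $c\in I$ and $c^-<a<c$. Only finitely many $G_j^e$ are nonzero. For large $r$, the degree $\tilde d-e$ is deep for each such $e$ with $\pi_*e\le d$. Part (a) gives
\[ \langle P_j,\pi^*\gamma\rangle_{\tilde d}=\sum_e\big\langle G_j^e\,\pi^*(P_j\gamma),1\big\rangle_{\tilde d-e}. \]
By Lemma \ref{lemma:deep} this becomes $\langle P_j,\gamma\rangle_d=\sum_e\langle\pi_*G_j^e\pi^*(P_j\gamma),1\rangle_{d-\pi_*e}$. These identities, for all $d$, characterize $P_j\star\gamma$.
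\end{proof}

We also obtain the analogue for $X_I$ of the K-theoretic divisor axiom, which Buch and Mihalcea conjectured for flag manifolds; see \cite{LNSX} for the homogeneous case.

\begin{cor}
Let $k\le n$ and $j\in I$. If $d_j>0$, then $\langle P_j,\gamma\rangle_d=0$ for all $\gamma\in K_T(X_I)$.
\end{cor}

\begin{proof}
By Lemma \ref{lemma:deep} we may take $I=[k]$. By the string equation, $\langle\gamma,1\rangle=J^X(\gamma)|_{z=0}$. So \eqref{E:diff} gives $\langle P_j,\gamma\rangle=\langle P_j\star\gamma,1\rangle=P_j\cdot J^X(\gamma)|_{z=q_j=0}$, which does not involve $q_j$.
\end{proof}

\section{Application: the structure constants}\label{s:alg}

As for $G/P$ \cite{mihalcea,BCMP} and for $\IG(k,2n+1)$ \cite{MS}, the equivariant Chevalley formula computes every product.

\begin{cor}
Theorem \ref{thm:QH} determines all structure constants of $\QH^*_T(X_I)$. For $k\le n$, Theorem \ref{thm:QK} determines those of $\QK_T(X_I)$.
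\end{cor}

\begin{proof}
Choose an integer combination $h$ of the $h_j$ with distinct values at the $\nu$ fixed points of $X_I$. Theorem \ref{thm:QH} computes the operator $H=h\star$. Modulo $q$, the localizations of $1,H(1),\dots,H^{\nu-1}(1)$ form an invertible Vandermonde matrix. So $[X(w)]=\sum_ic_iH^i(1)$ for unique power series $c_i$ in $q$ over the fraction field of $H_T^*(pt)$. Quantum multiplication by $[X(w)]$ is then $\sum_ic_iH^i$. In K theory, use a monomial in the $P_j$.
\end{proof}

\section{Examples}\label{s:ex}

\begin{example}\label{ex:grass}
Let $I=\{k\}$. There are no quantum terms unless $w(1)=1$. By Lemma \ref{lemma:height}, only two letters $y$ can then satisfy the length condition. One is the smallest letter whose absolute value does not occur in $w$. The other is $y=2$, if $2\in w$. The corresponding words $\rho_{1y}w$ give the terms indexed by $\lambda^*$ and $\lambda^{**}$ in \cite[Theorem 1.1]{MS}.
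\end{example}

\begin{example}
Let $I=[k]$ with $k\le n$, and let $w=(1|2|\cdots|k)$ be the Schubert point. Then $C_{1k}(w)=\sum_{y=2}^{k+1}[X(\rho_{1y}w)]$. These are the $k$ classes found in \cite{BSS}, and all their multiplicities are $1$. In $\QH_T^*(\IF(1,2;5))$ we have
\begin{align*}
h_1\star[X(1|2)]&=-t_1[X(1|2)]+q_1[X(2|1)]+q_1q_2\big([X(\bar2|1)]+[X(\bar3|2)]\big),\\
h_2\star[X(1|2)]&=-(t_1+t_2)[X(1|2)]+q_2[X(1|\bar3)]+q_2(t_2-t_1)[X(1|\bar2)]\\
&\qquad+q_1q_2\big([X(\bar2|1)]+[X(\bar3|2)]\big).
\end{align*}
Here $X(1|\bar2)\simeq\PP^3$ is the curve neighborhood of degree $\alpha_2$ of the point, whose expected dimension is $2$.
\end{example}

\begin{example}
A negative GW invariant occurs in $\QH_T^*(\IF(2,3;7))$:
\begin{align*}
h_3\star[X(1,\bar2|3)]&=(t_2-t_1-t_3)[X(1,\bar2|3)]+2[X(1,\bar3|2)]+[X(1,\bar4|3)]\\
&\qquad+q_3\big([X(1,\bar2|\bar4)]-[X(1,\bar3|\bar2)]+(t_3-t_1)[X(1,\bar2|\bar3)]\big).
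\end{align*}
The term with $\epsilon=1$ occurs for $\IF(1,2;3)$, the blow-up of $\PP^2$ at a point. There $X(1|\bar2)$ is the exceptional curve, and $C_{22}(1|\bar2)=-[X(1|\bar2)]$.
\end{example}

\begin{example}
For $k=2$ we have $G_2=(1-q_2\partial_2)(1-q_1q_2\partial_1\partial_2\bd_1)$. Write $\cO_w=[\cO_{X(w)}]$. In the non-equivariant ring $\QK(\IF(1,2;5))$, Theorem \ref{thm:QK} gives
\[ (1-P_2)\star\cO_{1|2}=q_2\cO_{1|\bar3}+q_1q_2\big(\cO_{\bar2|1}+\cO_{\bar3|2}-2\cO_{\bar3|1}\big)-q_1q_2^2\big(1-\cO_{\bar3|\bar2}\big). \]
\end{example}

\end{document}
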